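\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathsf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\BiCat}{\mathrm{BiCat}}

\begin{document}
\title[Monoidal bicategories and products of simplices]{The higher algebra of monoidal bicategories via products of simplices}
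\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stenzel has identified monoidal, braided, sylleptic and symmetric monoidal bicategories, and their morphisms, with the $\E_1$-, $\E_2$-, $\E_3$- and $\E_\infty$-monoids in the $(\infty,1)$-category of bicategories. We give a short proof. An $\E_k$-structure on a monoidal bicategory turns out to be an equivariant $(k-2)$-sphere in a groupoid, subject to one equation. The groupoid can be read off from the faces of products of simplices.
\end{abstract}

\maketitle

\section{Introduction}

Commutativity comes in more degrees as the categorical dimension grows. A monoidal category may be braided or symmetric, and a monoidal bicategory may be braided, sylleptic or symmetric. The last three notions are defined by lists of cells and equations, which took several revisions to reach their present form \cite{KV,BN,DS,Cra}. Higher algebra offers a uniform alternative, namely algebras over the little cubes operads $\E_k$ in the cartesian monoidal $\infty$-category $\BiCat^\times$ of bicategories. Stenzel recently showed that the two approaches agree. This paper gives a simpler proof of his theorem.

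\begin{theorem}[{\cite[Theorem 1.1]{Ste}}]\label{thm:main}
On equivalence classes, there are bijections between
\begin{enumerate}
\item monoidal bicategories and $\E_1$-algebras in $\BiCat^\times$;
\item braided monoidal bicategories and $\E_2$-algebras in $\BiCat^\times$;
\item sylleptic monoidal bicategories and $\E_3$-algebras in $\BiCat^\times$;
\item symmetric monoidal bicategories and $\E_\infty$-algebras in $\BiCat^\times$.
\end{enumerate}
In each case, equivalence classes of homomorphisms correspond bijectively to homotopy classes of algebra maps. All these bijections commute with the forgetful maps.
\end{theorem}

The proof has two steps. Let $A$ be an $\E_1$-algebra in $\BiCat^\times$, and let $H$ be the space of $\E_1$-maps $m\colon A\times A\to A$ which restrict to the identity on both factors. It is a groupoid, on which $\Sigma_2$ acts by exchanging the factors. The first step is a covering space argument. It shows that an $\E_k$-structure on $A$ is an equivariant map $S^{k-2}\to H$ whose base point $m$ satisfies one associativity equation. The second step describes maps out of $A^n$ by decomposing the $n$-th power of the delooping of $A$ into products of simplices. The algebraic definitions then appear as follows.
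\begin{center}
\begin{tabular}{ll}
$\Delta^1\times\Delta^1$ & the braiding\\
$\Delta^1\times\Delta^2$, $\Delta^2\times\Delta^1$ & the two hexagonators\\
$\Delta^1\times\Delta^3$, $\Delta^3\times\Delta^1$, $\Delta^2\times\Delta^2$ & the first three braiding axioms\\
associativity of $m$, tested on $(\Delta^1)^3$ & the fourth braiding axiom\\
the $1$-cell of $S^{k-2}/\Sigma_2$ & the syllepsis, with its two axioms\\
the $2$-cell of $S^{k-2}/\Sigma_2$ & the symmetry axiom
\end{tabular}
\end{center}
To match the first three axioms with their polytopes, one only has to see that a certain cell occurs in each of them exactly once (Lemma~\ref{lem:cell}).

\subsection*{Outline}
Section~\ref{sec:infty} contains the homotopy theory, and applies to any $(3,1)$-category with finite products. Section~\ref{sec:bicat} recalls the algebraic definitions and treats monoidal homomorphisms. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

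\subsection*{Related work}
The proof in \cite{Ste} adds one $\E_1$-structure at a time. It builds initial segments of iterated non-unital $\mathsf A_n$-structures and completes them by reversing and reflecting braidings and syllepses. It recovers the algebraic data through a series of semi-strictifications and pasting computations. None of this is needed here, and no result of \cite{Ste} is used. Nor do we use Day and Street's reformulations of braidings and syllepses \cite{DS}, or the coherence theorems for braided and symmetric monoidal bicategories \cite{Gur11,GO}. We share with \cite{Ste} the use of the Additivity Theorem, of quasi-units, and of Gray monoids as models for $\E_1$-algebras. The results we import are stated in Sections~\ref{sec:prelim} and~\ref{sec:gray}.

The idea of regarding a braiding as a multiplication $m$ is due to Joyal and Street \cite[Section 5]{JS}; see also \cite{DS} and \cite[Example 5.1.2.4]{HA}. The shuffle polytopes behind the braiding axioms are those of Kapranov and Voevodsky \cite{KV}, and Lemma~\ref{lem:cell}(2) is a variant of the theorem on cellular strings in \cite{BKS}. Exploiting the truncatedness of a reduced endomorphism operad is the method of Schlank and Yanovski \cite{SY}. Lemma~\ref{lem:two} is a low-arity case of the approximations studied in \cite{GW,DL}, and the operad in it is Sinha's choose-two construction \cite{Sin}. Liu \cite{Liu} uses such approximations to reduce $\E_k$-algebras in $(n,1)$-categories to algebras over tensor products of finite $\mathsf A_r$-operads, and relates these to classical structures for $n\le2$.

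\section{Monoids in $(3,1)$-categories and their commutative structures}\label{sec:infty}

\subsection{Preliminaries}\label{sec:prelim}
Let $\cC$ be an $\infty$-category with finite products whose mapping spaces are $2$-truncated, and put $\Mon(\cC)=\Alg_{\E_1}(\cC^\times)$. For a monoid $B$ and an object $T$ of $\cC$, we write $B(T)$ for the monoid $\Map(T,B)$ in spaces. An $\infty$-operad $\cO$ is \emph{reduced} if it has one colour and $\cO(0)$ and $\cO(1)$ are contractible. We use the following general facts.

\begin{enumerate}[label=(P\arabic*)]
\item There are equivalences $\Alg_{\E_k}(\cC^\times)\simeq\Alg_{\E_{k-1}}(\Mon(\cC)^\times)$, compatible with the forgetful functors, and $\Alg_{\E_\infty}=\lim_k\Alg_{\E_k}$. The terminal monoid is also initial. See \cite[5.1.2.2, 5.1.1.5, 3.2.1.8]{HA}.
\item For monoids $M,N$ in spaces, the space of monoid maps $M\to N$ is the union of those components of the space of non-unital maps $f$ on which $f(1)\simeq1$ \cite[Section 5.4.3]{HA}.
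\item Let $\bB M$ be the $\infty$-category with one object and endomorphism monoid $M$. The functor $\bB$ to pointed $\infty$-categories is fully faithful, preserves products, and is left adjoint to taking endomorphisms of the base point \cite[Section 6.3]{GH}. We write composition in $\bB M$ from left to right.
\item Let $A$ be an object of an $\infty$-category with finite products and a zero object. There is a reduced $\infty$-operad $\cO_A$ such that $\cO_A(n)$ is the fibre of $\Map(A^n,A)\to\Map(A,A)^n$ over the identities, and such that $\Map(\E_j,\cO_A)$ is the space of $\E_j$-structures on $A$ \cite[Section 2.2]{SY}.
\item A \emph{closed tree} is a finite poset with a least element in which the elements below any given one form a chain. Maps of closed trees preserve order and incomparability. Unital $\infty$-operads are equivalent to complete Segal presheaves on closed trees; see \cite{Moe} and \cite[Corollary 3.20]{DL}. For reduced $\cO$ the Segal condition reads $\cO(T)\simeq\prod_{x\in T}\cO(n_x)$, where $n_x$ is the number of immediate successors of $x$.
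\end{enumerate}

\subsection{Maps out of a product of monoids}
For $p=(p_1,\dots,p_n)$ put $|p|=\sum p_i$ and $\Delta^p=\Delta^{p_1}\times\dots\times\Delta^{p_n}$. The faces of $\Delta^p$ are the products of faces of its factors, and $\partial\Delta^p$ is the union of the proper faces. Let $\bot$ and $\top$ be the least and the greatest vertex. A facet is \emph{inner} if it contains both, that is, if it omits an inner vertex of one factor. For a subcomplex $K$ containing $\bot$ and $\top$, put
\[L(K)=\fC(K)(\bot,\top),\]
where $\fC(K)$ is the simplicial category associated to $K$ \cite[Section 1.1.5]{HTT}.

\begin{lemma}\label{lem:cell}
Let $P=\Delta^p$ and $d=|p|\ge1$.
\begin{enumerate}
\item The space $L(P)$ is contractible. To extend a simplicial functor from $\fC(\partial P)$ to $\fC(P)$ is to extend it from $L(\partial P)$ to $L(P)$.
\item $L(\partial P)\simeq S^{d-2}$. Hence, up to equivalence, $\fC(P)$ arises from $\fC(\partial P)$ by attaching one $(d-1)$-cell $e_P$ along any homotopy equivalence $S^{d-2}\to L(\partial P)$.
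\item Let $F$ be an inner facet and $\Lambda$ the union of the other facets. A map $S^{d-2}\to L(\partial P)$ which runs over $e_F$ exactly once, and otherwise stays in $L(\Lambda)$, is a homotopy equivalence.
\item For $P=(\Delta^1)^3$, the hexagon formed by the cells of the six facets is a homotopy equivalence $S^1\to L(\partial P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The space $L(P)$ is the nerve of the poset of chains from $\bot$ to $\top$, which has a least element. Every interval of $P$ other than $[\bot,\top]$ lies in a facet, so all other hom-spaces of $\fC(P)$ and $\fC(\partial P)$ agree. Arrows from $\bot$ to $\top$ can only be composed with identities. This proves (1).

We prove the rest by induction on $d$. Suppose that $P$ has an inner facet $F$. The inclusion $\Lambda\subset P$ is the pushout-product of an inner horn inclusion with a monomorphism. It is therefore inner anodyne \cite[2.3.2.4]{HTT}, and $L(\Lambda)$ is contractible. Since $\partial P=\Lambda\cup_{\partial F}F$, part (1) for $F$ gives
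\[L(\partial P)=L(\Lambda)\cup_{L(\partial F)}L(F)\simeq L(\Lambda)\cup e_F .\]
Collapsing $L(\Lambda)$ is thus an equivalence onto $S^{d-2}$, under which a map as in (3) has degree $\pm1$.

If $P$ has no inner facet, it is a cube. Then $L(\partial P)$ consists of composites only. It is the union, over the vertices $x\neq\bot,\top$, of the nerves $C_x$ of the posets of chains through $x$. An intersection of such $C_x$ is contractible if the vertices $x$ form a chain, and empty otherwise. By the nerve lemma, $L(\partial P)$ is equivalent to the nerve of the poset $P\setminus\{\bot,\top\}$, which is the barycentric subdivision of $\partial\Delta^{d-1}$. For $d=3$ the six spaces $C_x$ are arranged in a cycle, and each carries the cell of one facet. This gives (4).
\end{proof}

A \emph{filler} of a map $S^{d-2}\to X$ is an extension to the disc. For $d=1$ it is a point of $X$. Given monoids $A_1,\dots,A_n$ in $\cC$, put $A^p=\prod A_i^{p_i}$. Each face of $\Delta^p$, of shape $\Delta^q$ say, determines a face map $A^p\to A^q$, which multiplies adjacent variables and omits outer ones.

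\begin{proposition}\label{prop:tower}
A monoid map $h\colon A_1\times\dots\times A_n\to B$ amounts to the choice, for each $p\ne0$ in order of increasing $|p|$, of a filler $h_p$ of the sphere
\[S^{|p|-2}\simeq L(\partial\Delta^p)\longrightarrow B(A^p).\]
This sphere sends the cell of a face of shape $\Delta^q$ to $h_q$, precomposed with the face map. The only condition is that the points $h_p\in B(A_i)$ with $|p|=1$ preserve the unit up to homotopy.

More precisely, $\Map(\prod A_i,B)$ is the union of the components so specified in the limit of a tower whose fibres are these spaces of fillers. Restriction to a subproduct forgets the $h_p$ that involve the other factors.
\end{proposition}
\begin{proof}
For a monoid $M$ in spaces, let $M_+$ be $M$ with a new unit adjoined. Monoid maps out of $M_+$ are non-unital maps out of $M$. By (P2) and (P3), the functor $\bB M_+\to\bB M$ is therefore the localisation at the idempotent $1\in M$. A finite product of localisations is a localisation. By (P3) and the Yoneda lemma, $\Map(\prod A_i,B)$ is thus the stated union of components in the space of pointed natural transformations
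\[\textstyle\prod_i\bB\big(A_i(-)_+\big)\longrightarrow\bB\big(B(-)\big)\]
of functors $\cC^{\mathrm{op}}\to\mathrm{Cat}_\infty$.

The nerve of $M_+$ arises from the semi-simplicial space $r\mapsto M^r$ by freely adjoining degeneracies. So $\bB M_+$ is the coend of $M^r\times\Delta^r$ over the category $\Delta_{\mathrm{inj}}$ of face maps. Products in $\mathrm{Cat}_\infty$ distribute over colimits, so the source above is the coend of $\Map(-,A^p)\times\Delta^p$ over $(\Delta_{\mathrm{inj}})^n$. Its skeletal filtration starts from the base point and attaches $\Map(-,A^p)\times\Delta^p$ along $\Map(-,A^p)\times\partial\Delta^p$, for each $p\neq0$ in turn. By the Yoneda lemma, extending a transformation over this attachment means extending one functor $\partial\Delta^p\to\bB(B(A^p))$ to $\Delta^p$. Now apply Lemma~\ref{lem:cell}.
\end{proof}

\begin{remark}\label{rem:data}
We call $h_p$ the \emph{$p$-datum} of $h$. The variables of $A^p$ form a tautological diagram $\Delta^p\to\prod\bB(A_i(A^p))$. The $p$-datum is the image of $e_{\Delta^p}$ under the composite of this diagram with $\bB h$.

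As $B(A^p)$ is $2$-truncated, the space of possible $p$-data is $(3-|p|)$-truncated, and contractible for $|p|\ge5$. So for $|p|=1,2,3,4$ the $p$-datum is a point, a path, a $2$-cell and an equation, respectively. Likewise, a homotopy between two monoid maps consists of a path for $|p|=1$, a $2$-cell for $|p|=2$, and an equation for $|p|=3$.
\end{remark}

\begin{notation}
For a monoid map $f\colon A\to B$, let $H_n(f)$ be the fibre of $\Map(A^n,B)\to\Map(A,B)^n$ over $(f,\dots,f)$, with mapping spaces taken in $\Mon(\cC)$. Thus $H_n(1_A)=\cO_A(n)$. Exchanging the two factors gives an action of $\Sigma_2=\{1,\sigma\}$ on $H_2(f)$.
\end{notation}

\begin{corollary}\label{cor:trunc}
The space $H_2(f)$ is $1$-truncated. The restriction $H_n(f)\to H_2(f)^{\binom n2}$ to all pairs of factors has discrete fibres. For $n=3$, an element of a fibre is determined by its $(1,1,1)$-datum.
\end{corollary}
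\begin{proof}
The space $H_2(f)$ is built from the data with $p_1,p_2\ge1$, so that $|p|\geq2$. The fibres are built from the data for which $p$ has at least three non-zero entries, so that $|p|\ge3$. For $n=3$ all such $p$ except $(1,1,1)$ have $|p|\ge4$.
\end{proof}

\subsection{$\E_k$-structures as equivariant spheres}
A reduced $\infty$-operad has restriction maps $\cO(n)\to\cO(2)^{\binom n2}$, which insert the nullary operation into all but two inputs.

\begin{lemma}\label{lem:two}
The functor $\cO\mapsto\cO(2)$ from reduced $\infty$-operads to spaces with $\Sigma_2$-action has a right adjoint $K$. We have $K(Y)(n)=Y^{\binom n2}$, and the unit consists of the restriction maps.
\end{lemma}
\begin{proof}
We use (P5). Let $T_r$ be the closed tree made of a copy of $[r]$ with two mutually incomparable copies of $[r]$ above it. This is a cosimplicial object with $\Sigma_2$-action. The simplicial set $\Hom(T_\bullet,T)$ is the nerve of the poset of triples $(x,y,z)$ in $T$ with $y,z$ incomparable and $x$ below both. Each component of this poset has a least element, in which $x$ is the root and $y,z$ are distinct immediate successors of a common element. So $J(T)=|\Hom(T_\bullet,T)|$ is equivalent to the set of such pairs $(y,z)$. It follows that $K(Y)(T)=\Map_{\Sigma_2}(J(T),Y)$ is a reduced Segal presheaf with the stated operations. By the Yoneda lemma,
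\[\Map(\cO,K(Y))\simeq\Map_{\Sigma_2}(|\cO(T_\bullet)|,Y).\]
Since $\cO$ is reduced, the simplicial space $\cO(T_\bullet)$ is constant at $\cO(2)$.
\end{proof}

Suppose that the restriction maps of $\cO$ have discrete fibres. For $m\in\cO(2)$, both $m(m\times1)$ and $m(1\times m)$ are elements of the fibre of $\cO(3)\to\cO(2)^3$ over $(m,m,m)$. We call $m$ \emph{associative} if these elements are equal. Recall that $\E_j(2)\simeq S^{j-1}$, with the antipodal action and with base point the multiplication of $\E_1$.

\begin{proposition}\label{prop:sphere}
Let $\cO$ be a reduced $\infty$-operad whose restriction maps have discrete fibres, and let $1\le j<\infty$. Then
\[\Map(\E_j,\cO)\longrightarrow\Map_{\Sigma_2}(S^{j-1},\cO(2))\]
is an equivalence onto the components of those $\varphi$ whose value $m$ at the base point is associative.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:two}, $\varphi$ corresponds to a map $\E_j\to K(\cO(2))$. The fibre over $\varphi$ is the space of sections of
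\[\cQ=\E_j\times_{K(\cO(2))}\cO\longrightarrow\E_j .\]
Each $\cQ(n)\to\E_j(n)$ is a covering, and an equivalence for $n\le2$. The fibre is therefore the set of those families of sections of these coverings which commute with composition and permutations.

First restrict $\cQ$ to $\E_1$. Since $\E_1$ is equivalent to the ordinary operad for monoids, the restriction is an operad in sets. The multiplication has a unique lift, given by $m$, and this lift is unital because $\cQ(1)$ is a point. So there is a section $s$ over $\E_1$ if and only if $m$ is associative, and it is then unique. This settles $j=1$.

For $j\ge2$ we must show that such an $s$ extends uniquely to $\E_j$. The space $\E_j(n)$ is connected. Its fundamental groupoid, based at the $n!$ contractible components of $\E_1(n)$, is generated by the half-turns of two adjacent cubes. Indeed, for $j=2$ these are the standard braid generators, and for $j\geq3$ the space is simply connected. Up to relabelling, a half-turn is the path $\mu_{n-1}\circ_i\tau$, where $\mu_r\in\E_1(r)$ is the $r$-fold product and $\tau$ is a path from $\mu_2$ to $\sigma\mu_2$ in $\E_j(2)$. As $\cQ(2)\simeq\E_j(2)$, the path $\tau$ lifts to a path $\tilde\tau$ from $s(\mu_2)$ to $s(\sigma\mu_2)$. Then $s(\mu_{n-1})\circ_i\tilde\tau$ lifts the half-turn, and both its ends are values of $s$. Hence $s$ is invariant under monodromy, and extends uniquely to a section of each covering. These sections commute with composition and permutations, because two lifts of a map on a connected space agree once they agree at a point.
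\end{proof}

Let $\Str_k(A)$ denote the fibre of $\Alg_{\E_k}(\cC^\times)\to\Mon(\cC)$ over a monoid $A$. If $A$ and $B$ are $\E_k$-monoids, let $\Str_k(f)$ denote the fibre of $\Map_{\E_k}(A,B)\to\Map_{\E_1}(A,B)$ over $f$.

\begin{corollary}\label{cor:str}
Let $2\le k<\infty$.
\begin{enumerate}
\item $\Str_k(A)$ is the space of equivariant maps $\varphi_A\colon S^{k-2}\to H_2(1_A)$ whose value $m_A$ at the base point is associative.
\item $\Str_k(f)$ is, naturally in $f$, the space of equivariant homotopies from $f\varphi_A$ to $\varphi_B(f\times f)$, as maps $S^{k-2}\to H_2(f)$.
\end{enumerate}
Lowering $k$ corresponds to restriction to the equator.
\end{corollary}
\begin{proof}
Part (1) combines (P1), (P4), Corollary~\ref{cor:trunc} and Proposition~\ref{prop:sphere}. For (2), regard $f$ as an object of the arrow category of $\Mon(\cC)$. The $\E_{k-1}$-algebras in this category are the maps of $\E_k$-monoids, and
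\[\cO_f(n)=\cO_A(n)\times_{H_n(f)}\cO_B(n).\]
By Corollary~\ref{cor:trunc}, each fibre of a restriction map of $\cO_f$ is a pullback of sets. It is thus a subset of the product of the corresponding fibres for $A$ and $B$. So Proposition~\ref{prop:sphere} applies to $\cO_f$, and a point of $\cO_f(2)$ is associative as soon as its images in $\cO_A(2)$ and $\cO_B(2)$ are. Taking the fibre over $(\varphi_A,\varphi_B)$ gives (2).
\end{proof}

\section{Monoids in the $\infty$-category of bicategories}\label{sec:bicat}

For $k=1,2,3,4$ we say \emph{$k$-monoidal} for monoidal, braided, sylleptic and symmetric, respectively. We use the fully weak definitions, as given in \cite{Gur11,GO,SP}. In particular, braidings are not normalised at the unit.

\subsection{The algebraic structures on a Gray monoid}
In a Gray monoid we write the tensor product as juxtaposition, horizontal composition as $\circ$, and vertical composition as a dot. Whiskering by $1$-cells is left implicit. All structure $1$-cells below are pseudonatural equivalences, and all structure $2$-cells are invertible modifications. The choice of adjoint inverses is essentially unique and is suppressed.

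\begin{definition}
A \emph{braiding} consists of $R_{a,b}\colon ab\to ba$ and the \emph{hexagonators}
\[\lambda_{a|b,c}\colon bR_{a,c}\circ R_{a,b}c\Rightarrow R_{a,bc},\qquad
\rho_{a,b|c}\colon R_{a,c}b\circ aR_{b,c}\Rightarrow R_{ab,c},\]
such that
\begin{align*}
\lambda_{a|bc,d}\cdot\lambda_{a|b,c}d&=\lambda_{a|b,cd}\cdot b\lambda_{a|c,d},\tag{B1}\\
\rho_{ab,c|d}\cdot\rho_{a,b|d}c&=\rho_{a,bc|d}\cdot a\rho_{b,c|d},\tag{B2}\\
\lambda_{ab|c,d}\cdot(c\rho_{a,b|d}\circ\rho_{a,b|c}d)&=\rho_{a,b|cd}\cdot(\lambda_{a|c,d}b\circ a\lambda_{b|c,d})\cdot\gamma,\tag{B3}\\
\rho_{a,b|c}^{-1}\cdot R_{R_{a,b},c}\cdot\rho_{b,a|c}&=\lambda_{a|c,b}^{-1}\cdot R_{a,R_{b,c}}\cdot\lambda_{a|b,c}.\tag{B4}
\end{align*}
Here $\gamma$ is the interchanger of $R_{a,c}$ and $R_{b,d}$. The middle terms of (B4) are pseudonaturality cells, and both sides of (B4) fill the Yang--Baxter hexagon
\[R_{b,c}a\circ bR_{a,c}\circ R_{a,b}c\ \Rightarrow\ cR_{a,b}\circ R_{a,c}b\circ aR_{b,c}.\]
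A \emph{syllepsis} is a modification $v_{a,b}\colon R_{b,a}\circ R_{a,b}\Rightarrow1$ such that
\begin{align*}
v_{a,bc}\cdot(\rho_{b,c|a}\circ\lambda_{a|b,c})&=v_{a,b}c\cdot bv_{a,c},\tag{S1}\\
v_{ab,c}\cdot(\lambda_{c|a,b}\circ\rho_{a,b|c})&=av_{b,c}\cdot v_{a,c}b.\tag{S2}
\end{align*}
It is a \emph{symmetry} if
\begin{equation*}
R_{a,b}\circ v_{a,b}=v_{b,a}\circ R_{a,b}.\tag{S3}
\end{equation*}
\end{definition}

A \emph{monoidal homomorphism} between Gray monoids \cite[Definition 2]{DS} is a pseudofunctor $f$ with cells
\begin{gather*}
\chi_{a,b}\colon fa\,fb\to f(ab),\qquad \omega_{a,b,c}\colon\chi_{ab,c}\circ(\chi_{a,b}\,fc)\Rightarrow\chi_{a,bc}\circ(fa\,\chi_{b,c}),\\
\iota\colon I\to fI,\qquad\zeta_b\colon\chi_{I,b}\circ(\iota\,fb)\Rightarrow1,\qquad\kappa_a\colon\chi_{a,I}\circ(fa\,\iota)\Rightarrow1.
\end{gather*}
There are two axioms. The \emph{pentagon axiom} relates the five instances of $\omega$ in four variables. The \emph{unit axiom} says that $\omega_{a,I,b}$, whiskered with $fa\,\iota\,fb$, carries $\chi_{a,b}\circ(\kappa_a\,fb)$ to $\chi_{a,b}\circ(fa\,\zeta_b)$. The homomorphism is \emph{strict} if $f$ is a map of Gray monoids and all these cells are identities.

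A \emph{monoidal equivalence} $f\to g$ \cite[Definition 3]{DS} is a pseudonatural equivalence $\theta$ with cells $\theta_2\colon\theta_{ab}\circ\chi^f_{a,b}\Rightarrow\chi^g_{a,b}\circ\theta_a\theta_b$ and $\theta_0\colon\theta_I\circ\iota^f\Rightarrow\iota^g$. Its three axioms say that these carry the cells $\omega,\zeta,\kappa$ of $f$ to those of $g$.

A \emph{braiding} on a homomorphism $f$ is a modification $u_{a,b}\colon f(R_{a,b})\circ\chi_{a,b}\Rightarrow\chi_{b,a}\circ R_{fa,fb}$ subject to two axioms. It is \emph{sylleptic} if it satisfies a third. We need these axioms only for strict $f$, where they read
\begin{align*}
u_{a,bc}\cdot f(\lambda_{a|b,c})&=\lambda_{fa|fb,fc}\cdot(fb\,u_{a,c}\circ u_{a,b}\,fc),\tag{H1}\\
u_{ab,c}\cdot f(\rho_{a,b|c})&=\rho_{fa,fb|fc}\cdot(u_{a,c}\,fb\circ fa\,u_{b,c}),\tag{H2}\\
f(v_{a,b})&=v_{fa,fb}\cdot(u_{b,a}\circ u_{a,b}).\tag{H3}
\end{align*}
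Symmetric homomorphisms are sylleptic ones. For $k\ge2$, a monoidal equivalence $f\to g$ is $k$-monoidal if a certain cube commutes. Its faces are $u^f_{a,b}$ and $u^g_{a,b}$, the cells $\theta_2$ at $(a,b)$ and $(b,a)$, and the pseudonaturality cells $\theta_{R_{a,b}}$ and $R_{\theta_a,\theta_b}$.

\subsection{The homotopy theory of Gray monoids}\label{sec:gray}
We rely on three standard facts.

\begin{enumerate}[label=(G\arabic*)]
\item The $\infty$-category $\BiCat$ is obtained from bicategories by inverting the biequivalences. Its finite products are the usual ones. The space $\Map(T,B)$ is naturally the nerve of the bigroupoid of pseudofunctors, pseudonatural equivalences and invertible modifications \cite{Lac02,Lac04,Cam}.
\item Gray monoids and strict homomorphisms form a model category which presents $\Mon(\BiCat)$. All its objects are fibrant, and its weak equivalences are the biequivalences. This is the rectification theorem \cite[4.1.8.4]{HA} for Lack's monoidal model category of $2$-categories \cite{Lac02,Lac04}, whose Gray tensor product is naturally biequivalent to the cartesian product.
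\item Every monoidal bicategory is monoidally biequivalent to a Gray monoid \cite{GPS}. Moreover, $k$-monoidal structures on bicategories transport along monoidal biequivalences, those on homomorphisms transport along monoidal equivalences, and a $k$-monoidal biequivalence has a $k$-monoidal pseudo-inverse; see \cite{Gur12} and \cite[Chapter 2]{SP}.
\end{enumerate}

By (G1), Section~\ref{sec:infty} applies to $\cC=\BiCat$. The multiplication of a Gray monoid $B$ is a strictly associative and unital normal pseudofunctor $B\times B\to B$, so $B(T)$ is a strict simplicial monoid. Paths in $B(A^n)$ are pseudonatural equivalences in $n$ variables, and $2$-cells in $B(A^n)$ are invertible modifications.

\begin{proposition}\label{prop:one}
Every monoidal homomorphism $A\to B$ of Gray monoids determines a point of $\Map_{\E_1}(A,B)$. The paths between two such points are represented exactly by the pairs $(\theta,\theta_2)$ which underlie monoidal equivalences. If $A$ is cofibrant, then every component contains a strict homomorphism.
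\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:tower} with $n=1$. As attaching maps for $\Delta^2$, $\Delta^3$ and $\Delta^4$ we take the boundary of $\chi$, the boundary of $\omega$, and the sphere formed by the two sides of the pentagon axiom. Lemma~\ref{lem:cell}(3) allows this, because these contain $f(ab)$, $\chi_{ab,c}$ and $\omega_{ab,c,d}$, respectively, exactly once. So an $\E_1$-map is a triple $(f,\chi,\omega)$ which satisfies the pentagon axiom and has $fI\simeq I$. A path from $f$ to $g$ is a pair $(\theta,\theta_2)$ which carries $\omega^f$ to $\omega^g$.

If $f$ and $g$ are monoidal homomorphisms, we must complete such a pair by a cell $\theta_0$. This is the usual cancellation argument for units, as in \cite{JK}. Transporting the unit cells of $f$ along $(\theta,\theta_2)$ gives unit cells $(\iota',\zeta',\kappa')$ for $g$, with $\iota'=\theta_I\circ\iota^f$. They satisfy the unit axiom, since $\omega^f$ is carried to $\omega^g$. Let $(\iota,\zeta,\kappa)$ be the given unit cells of $g$. As $gI\simeq I$, the functor
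\[\Hom_B(I,gI)\to\Hom_B(gI,gI),\qquad x\mapsto\chi_{I,I}\circ(x\,gI),\]
is an equivalence of categories. So there is a unique invertible $\theta_0\colon\iota'\Rightarrow\iota$ which carries $\zeta'_I$ to $\zeta_I$. Tensoring with $gI$ and whiskering with $\chi$ are faithful on $2$-cells. Hence the unit axiom at $(a,I)$ determines $\kappa_a$ from $\zeta_I$, and the unit axiom at $(I,b)$ determines $\zeta_b$ from $\kappa_I$. It follows that $\theta_0$ carries $\kappa'$ to $\kappa$ and $\zeta'$ to $\zeta$, as required.

The last claim follows from (G2).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Braidings and $\E_2$-structures}
Let $f\colon A\to B$ be a strict homomorphism of Gray monoids. A \emph{prebraiding along $f$} consists of $R_{a,b}\colon fa\,fb\to fb\,fa$, pseudonatural in $a,b\in A$, together with hexagonators $\lambda,\rho$ which satisfy (B1)--(B3). In these formulas, tensoring with an object $a$ of $A$ now means tensoring with $fa$. A morphism of prebraidings is an invertible modification $R\Rightarrow R'$ which carries $\lambda,\rho$ to $\lambda',\rho'$.

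\begin{lemma}\label{lem:pre}
The space $H_2(f)$ is equivalent to the groupoid of prebraidings along $f$. The involution $\sigma$ replaces $R_{a,b}$ by $R_{b,a}^{-1}$. It replaces $\lambda_{a|b,c}$ and $\rho_{a,b|c}$ by the horizontal inverses of $\rho_{b,c|a}$ and $\lambda_{c|a,b}$, respectively.
\end{lemma}
\begin{proof}
We apply Proposition~\ref{prop:tower} with $n=2$, so we must choose attaching maps for $P=\Delta^r\times\Delta^s$ with $r,s\ge1$ and $r+s\le4$. The rows and columns of $P$ carry the data of $f$. As $f$ is strict, these factor through the weak equivalences $\fC(\Delta^r)\to[r]$ and $\fC(\Delta^s)\to[s]$. We collapse the rows and columns accordingly. This changes none of the homotopy types in Lemma~\ref{lem:cell}, because the model category of simplicial categories is left proper \cite[A.3.2.4]{HTT}. The $0$-cells of $L(P)$ are then the shuffles of the $r$ variables of the first factor with the $s$ variables of the second.

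For $P=\Delta^1\times\Delta^1$ the attaching sphere is $\{ab,ba\}$, and a filler is a path $R_{a,b}$. In each remaining case, every symbol in the second column below names the cell of a proper face of $P$, or a product of such cells. So the entry defines a sphere in $L(\partial P)$. This sphere runs exactly once over the cell of the inner facet named in the third column.
\begin{center}
\begin{tabular}{lll}
$P$ & sphere & inner facet\\ \hline
$\Delta^1\times\Delta^2$ & boundary of $\lambda_{a|b,c}$ & $R_{a,bc}$\\
$\Delta^2\times\Delta^1$ & boundary of $\rho_{a,b|c}$ & $R_{ab,c}$\\
$\Delta^1\times\Delta^3$ & the two sides of (B1) & $\lambda_{a|bc,d}$\\
$\Delta^3\times\Delta^1$ & the two sides of (B2) & $\rho_{ab,c|d}$\\
$\Delta^2\times\Delta^2$ & the two sides of (B3) & $\lambda_{ab|c,d}$
\end{tabular}
\end{center}
By Lemma~\ref{lem:cell}(3) these spheres serve as attaching maps. Remark~\ref{rem:data} now identifies the points and paths of the $1$-type $H_2(f)$ with prebraidings and their morphisms.

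The involution transposes the two factors of $P$. This reverses the cell of each square. It exchanges the two prisms, taking the triangle which bounds $\rho$ to the triangle which bounds $\lambda$ with all edges reversed. This gives the stated formulas.
\end{proof}

\begin{theorem}\label{thm:two}
For a Gray monoid $A$, the space $\Str_2(A)$ is equivalent to the groupoid of braidings on $A$.
\end{theorem}
\begin{proof}
An equivariant map on $S^0$ is a point. By Corollary~\ref{cor:str} and Lemma~\ref{lem:pre}, it suffices to show that a prebraiding $m=(R,\lambda,\rho)$ along $1_A$ is associative if and only if it satisfies (B4). By Corollary~\ref{cor:trunc}, we have to compare the $(1,1,1)$-data of $m(m\times1)$ and $m(1\times m)$. By Lemma~\ref{lem:cell}(4), both are fillers of the Yang--Baxter hexagon in $A(A^3)$.

The map $m\times1$ sends the tautological cube to the product $Q\times c$, where $Q$ is the square filled by $R_{a,b}$ and $c$ is an edge. Write $\Delta^1\times\Delta^1$ as the homotopy pushout of two triangles along their long edges. Then $Q$ consists of the tautological triangles on $(a,b)$ and $(b,a)$, with their long edges $ab$ and $ba$ joined by the path $R_{a,b}$. Hence $m(Q\times c)$ consists of two prisms, filled by $\rho_{a,b|c}$ and $\rho_{b,a|c}$, and joined by the path of squares $t\mapsto R_{R_{a,b}(t),c}$. This path is the pseudonaturality cell $R_{R_{a,b},c}$. The three cells paste to the left side of (B4). This pasting is the image of a filler of the hexagon in the contractible space $L((\Delta^1)^3)$, so it is the $(1,1,1)$-datum of $m(m\times1)$.

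In the same way, $1\times m$ sends the cube to the product of the edge $a$ with the square filled by $R_{b,c}$. Applying $m$ gives $\lambda_{a|b,c}$ and $\lambda_{a|c,b}$, joined by $R_{a,R_{b,c}}$. This is the right side of (B4).
\end{proof}

\begin{proposition}\label{prop:two}
Let $A,B$ be braided Gray monoids and $f\colon A\to B$ a strict homomorphism. Then $\Str_2(f)$ is equivalent to the set of braidings on $f$.
\end{proposition}
\begin{proof}
As $f$ is strict, $fm_A$ is the prebraiding obtained by applying $f$ to the cells $R,\lambda,\rho$ of $A$. Similarly, $m_B(f\times f)$ is obtained by evaluating the cells $R,\lambda,\rho$ of $B$ at $fa,fb,fc$. By Corollary~\ref{cor:str}, $\Str_2(f)$ is the set of morphisms $u$ from the first to the second. The two conditions on such a morphism are (H1) and (H2).
\end{proof}

\subsection{Syllepses and $\E_3$-structures}
In the formulas below we treat bigroupoids as strict $2$-groupoids, as we may by coherence.

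\begin{theorem}\label{thm:three}
The fibre of $\Str_3(A)\to\Str_2(A)$ over a braiding $m=(R,\lambda,\rho)$ is equivalent to the set of syllepses on it.
\end{theorem}
\begin{proof}
The circle arises from $S^0$ by attaching one free $\Sigma_2$-orbit of $1$-cells. By Corollary~\ref{cor:str}, the fibre is thus the set of morphisms $z\colon m\to\sigma m$ of prebraidings. Invertible modifications $z_{a,b}\colon R_{a,b}\Rightarrow R_{b,a}^{-1}$ correspond to invertible modifications
\[v_{a,b}=R_{b,a}\circ z_{a,b}\colon R_{b,a}\circ R_{a,b}\Rightarrow1.\]
The condition that $z$ carries $\lambda$ to $\sigma\lambda$ is
\[z_{a,bc}\cdot\lambda_{a|b,c}=(\sigma\lambda)_{a|b,c}\cdot(bz_{a,c}\circ z_{a,b}c).\]
Compose both sides horizontally with $\rho_{b,c|a}$. By Lemma~\ref{lem:pre} this cancels $\sigma\lambda$, and (S1) remains. In the same way, the condition for $\rho$ is (S2).
\end{proof}

\begin{proposition}\label{prop:three}
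Let $A,B$ be sylleptic Gray monoids and $f\colon A\to B$ a strict homomorphism. Then $\Str_3(f)$ is equivalent to the set of sylleptic braidings on $f$.
\end{proposition}
\begin{proof}
In the groupoid $H_2(f)$, the homotopy $u$ extends equivariantly from $S^0$ to $S^1$ in at most one way. It extends if and only if $(\sigma u)_{a,b}\cdot f(z_{a,b})=z_{fa,fb}\cdot u_{a,b}$. Here $(\sigma u)_{a,b}$ is the horizontal inverse of $u_{b,a}$. Composing both sides horizontally with $u_{b,a}$ gives (H3).
\end{proof}

\subsection{Symmetries and $\E_\infty$-structures}

\begin{theorem}\label{thm:four}
For $4\le k\le\infty$, the forgetful functor $\Alg_{\E_k}(\BiCat^\times)\to\Alg_{\E_3}(\BiCat^\times)$ is fully faithful. A sylleptic Gray monoid lies in its essential image if and only if it is symmetric.
\end{theorem}
\begin{proof}
By (P1) we may assume that $k$ is finite. The sphere $S^{k-2}$ arises from $S^1$ by attaching one free orbit of cells in each dimension from $2$ to $k-2$. An equivariant map from $S^1$ to a groupoid therefore extends to $S^{k-2}$ if and only if it is a trivial loop, and the space of extensions is then contractible. By Corollary~\ref{cor:str} the functor is fully faithful, and its image is described by the equation $\sigma z\cdot z=1$. We have
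\[z_{a,b}=R_{b,a}^{-1}\circ v_{a,b},\qquad(\sigma z)_{a,b}=v_{b,a}^{-1}\circ R_{b,a}^{-1},\]
the latter being the horizontal inverse of $z_{b,a}$. So the equation reads $v_{a,b}\circ R_{b,a}=R_{b,a}\circ v_{b,a}$. This is (S3) with $a$ and $b$ exchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:four} we may replace $\E_\infty$ by $\E_4$, so let $1\le k\le4$. By (G2) and (G3), neither the classes of $k$-monoidal bicategories nor the classes of homomorphisms change if we restrict to $k$-monoidal structures on cofibrant Gray monoids. By (G2) and Theorems~\ref{thm:two}, \ref{thm:three} and~\ref{thm:four}, each such structure determines an $\E_k$-algebra, and every $\E_k$-algebra is equivalent to one of these.

Next we compare morphisms $A\to B$. For $k=1$ the bijection is Proposition~\ref{prop:one}. Let $k\ge2$. By Proposition~\ref{prop:one} and (G3), every class of $k$-monoidal homomorphisms contains a pair $(f,u)$ with $f$ strict. By Propositions~\ref{prop:one}, \ref{prop:two} and~\ref{prop:three} and Theorem~\ref{thm:four}, the same pairs represent all components of $\Map_{\E_k}(A,B)$. Two pairs $(f,u^f)$ and $(g,u^g)$ lie in one component if and only if some path from $f$ to $g$ transports $u^f\in\Str_k(f)$ to $u^g\in\Str_k(g)$. By Proposition~\ref{prop:one}, these paths are given by the monoidal equivalences $(\theta,\theta_2,\theta_0)$.

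It remains to compute the transport. Let $h$ be any $\E_1$-map, with $2$-datum $\chi$. Dividing the square into two triangles as before, we see that the $(1,1)$-data of $hm_A$ and $m_B(h\times h)$ are
\[\chi_{b,a}^{-1}\circ h(R_{a,b})\circ\chi_{a,b}\qquad\text{and}\qquad R_{ha,hb},\]
naturally in $h$. So Corollary~\ref{cor:str} embeds $\Str_k(h)$ naturally in the set of fillers of the square with sides $\chi_{a,b}$, $\chi_{b,a}$, $h(R_{a,b})$ and $R_{ha,hb}$. As $h$ moves along $(\theta,\theta_2)$, these sides sweep out the two instances of $\theta_2$ and the cells $\theta_{R_{a,b}}$ and $R_{\theta_a,\theta_b}$. Hence $u^f$ is transported to $u^g$ exactly when the resulting cube commutes, that is, when the equivalence is $k$-monoidal. This proves the bijection for morphisms.

This bijection preserves underlying pseudofunctors up to equivalence, and a map of $\E_k$-algebras is invertible if and only if it is a biequivalence. So $A$ and $B$ are $k$-monoidally biequivalent if and only if their $\E_k$-algebras are equivalent. This proves the bijection for objects.

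Finally, by Corollary~\ref{cor:str} the forgetful functors restrict along $S^2\supset S^1\supset S^0\supset\emptyset$. On objects they discard in turn (S3), the syllepsis and the braiding, and on morphisms they discard (H3) and then $u$. These are the algebraic forgetful maps.
\end{proof}

\section*{Concluding remarks}
The proof accounts for the shape of the algebraic definitions. They need no unit axioms beyond the monoidal ones, because unitality of a map out of a product is a condition on each factor separately. Axiom (B4) has a different origin from (B1)--(B3): those three make $m$ a monoid map, whereas (B4) makes it associative. Once it holds, all further coherence of $m$ is automatic, since a section of a covering over a connected space is determined at one point.

\end{document}
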